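# A short proof of the tiny giant theorem for percolation on scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Dhara and van der Hofstad studied percolation with retention probability $\lambda n^{-(3-\tau)/2}$ on the Norros–Reittu graph with exponent $\tau\in(2,3)$. They showed that a unique component of order $\sqrt n$ appears when $\lambda$ passes a finite threshold, and that below the threshold the largest components have a random scaling limit. We give short, self-contained proofs of both theorems. The upper bound on the giant follows from one application of Harris' inequality. The lower bound follows from Chernoff's bound for a one-parameter family of random sets. Uniqueness needs no further argument. The proof also covers the Chung–Lu and generalized random graphs, for which the giant was left open, and it corrects the value of the threshold.

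## 1. Introduction

### The model

Fix $\tau\in(2,3)$ and $c_F>0$, and put $\alpha=1/(\tau-1)\in(\frac12,1)$. Vertex $i\in[n]$ has weight $w_i=c_F(n/i)^\alpha$. The total weight is $\ell=\sum_iw_i\sim\mu n$, where $\mu=c_F/(1-\alpha)$.

Let $g:[0,\infty)\to[0,1]$ be concave and nondecreasing, with $g(0)=0$ and $g(z)\sim z$ as $z\downarrow0$. The graph $G$ contains each edge $ij$, $i\ne j$, independently with probability
$$p_{ij}=\pi_n\,g(w_iw_j/\ell),\qquad \pi_n=\lambda_nn^{-(3-\tau)/2},\qquad\lambda_n\to\lambda\in[0,\infty).$$
We define $p_{ii}$ by the same formula. The choices $g(z)=1-e^{-z}$, $\min(1,z)$ and $z/(1+z)$ give percolation on the Norros–Reittu, Chung–Lu and generalized random graphs.

Let $\mathcal C_1,\mathcal C_2,\dots$ be the components in decreasing order of size, padded with empty sets. Let $\mathcal C(v)$ be the component of $v$. For a vector $u$ and a set $A$, write $u(A)=\sum_{i\in A}u_i$.

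Put
$$k(x)=g(x^{-\alpha}),\qquad K=\int_0^\infty\frac{k(x)}{\sqrt x}\,dx,\qquad \gamma=\Big(\frac{c_F^2}{\mu}\Big)^{1/(2\alpha)},\qquad \lambda_*=\frac1{\gamma K}.$$
For the Norros–Reittu graph, $K=2\Gamma(\frac{3-\tau}2)$.

Following [1], let $\kappa(u,v)=g(c_F^2(uv)^{-\alpha}/\mu)=k(uv/\gamma^2)$. Let $\rho_a^\lambda:(0,a]\to[0,1]$ be the maximal solution of
$$\rho_a^\lambda(u)=1-\exp\Big(-\lambda\int_0^a\kappa(u,v)\rho_a^\lambda(v)\,dv\Big),$$
and set $\zeta_a^\lambda=\lambda\int_0^ac_Fu^{-\alpha}\rho_a^\lambda(u)\,du$.

### Results

**Theorem 1 (the tiny giant).** *Let $\lambda>0$. The limit $\zeta^\lambda=\lim_{a\to\infty}\zeta_a^\lambda$ exists and is finite. It is positive if and only if $\lambda>\lambda_*$. In $L^1$, and hence in probability,*
$$|\mathcal C_1|/\sqrt n\to\zeta^\lambda,\qquad|\mathcal C_2|/\sqrt n\to0 .$$
*If $\lambda>\lambda_*$, there is a constant $B$ such that, with high probability, $\mathcal C_1$ contains every vertex of weight at least $B\sqrt n\,(\log n)^{1/(\tau-2)}$.*

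For the second theorem, put $\theta_i=c_Fi^{-\alpha}$ for $i\ge1$, so that $w_i=n^\alpha\theta_i$. Let $G_\infty$ be the graph on $\{1,2,\dots\}$ in which distinct $i,j$ are joined independently with probability $1-e^{-\lambda_{ij}}$, where
$$\lambda_{ij}=\lambda^2\int_0^\infty\kappa(i,u)\kappa(j,u)\,du .$$
Let $W=(W_1,W_2,\dots)$ list the weights $\theta(\mathcal C)$ of its components in decreasing order.

**Theorem 2 (the critical window and below).** *Let $0\le\lambda<\lambda_*$, and suppose that $d_n:=\pi_nn^\alpha\to\infty$, which is automatic if $\lambda>0$. Then $W\in\ell^2$ almost surely, and*
$$\Big(\big((|\mathcal C_i|-2)_+/d_n\big)_{i\ge1},\ \big(w(\mathcal C_i)/n^{\alpha}\big)_{i\ge1}\Big)\xrightarrow{d}(W,W)\quad\text{in }\ell^2\times\ell^2 .$$
*If $\lambda>0$, every $W_i$ is non-degenerate, and $(|\mathcal C_i|-2)_+$ may be replaced by $|\mathcal C_i|\mathbf 1\{|\mathcal C_i|\ge2\}$. If $\lambda=0$, then $W_i=\theta_i$.*

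### Previous work and what is new

These theorems are due in substance to Bhamidi, Dhara and van der Hofstad [1]. Theorem 1 corresponds to their Theorem 2.6, and Theorem 2 to their Theorems 2.2, 2.3 and 2.7. I know of no other proof. Related results are in [2] for graphs with multiple edges, and in [3] for a preferential attachment kernel. Both of those papers, like [1], find the giant through a core of high-weight vertices.

The proof of the tiny giant theorem in [1, §§4–5] applies the theory of Bollobás, Janson and Riordan [4] to a truncated core. It then controls the paths that leave the core and return to it. This takes branching process comparisons, second-moment estimates with the BK inequality, bounds uniform over all small subsets of the core, and a second truncation.

Our proof, in §§2–4, uses none of these tools and no sprinkling. It consists of two estimates:

* All large components *together* have expected size at most $(\zeta^\lambda+o(1))\sqrt n$.
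* The component of *each single* hub has size at least $(\zeta^\lambda-o(1))\sqrt n$ with high probability.

The size of the giant, its uniqueness and the statement about hubs follow at once.

Theorem 1 also gives more than [1]. It holds for all $g$ as above, which settles the question left open in [1, §2.4] for the Chung–Lu and generalized random graphs. It gives convergence in $L^1$, includes $\lambda=\lambda_*$, and lowers the hub weight from $n^{1/2+\delta}$ to $\sqrt n$ times a power of $\log n$.

Our proof of Theorem 2, in §5, keeps the idea of [1] that hubs are joined by two-step paths. One matrix inequality supplies the path estimates, and no result on infinite random graphs is needed.

Three details of the statements in the arXiv version of [1] need correction: the value of the threshold, a factor $\mu$, and the treatment of isolated vertices in $\ell^2$. Section 6 shows that these changes are forced. All references to numbered statements are to that version. I have not compared it with the journal version.

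### Tools and credit

Beyond basic analysis and probability, we use three standard facts.

* **Harris' inequality** [5]. Decreasing events in a finite product of Bernoulli spaces satisfy $\mathbb P(\bigcap_jD_j)\ge\prod_j\mathbb P(D_j)$.
* **Chernoff's bound.** If $Y$ is a sum of independent variables with values in $[0,\beta]$ and $\mathbb EY\ge m$, then $\mathbb P(Y\le(1-\eta)m)\le e^{-\eta^2m/(2\beta)}$ for $0<\eta<1$.
* **Schur's test.** If a symmetric nonnegative kernel or matrix $A$ satisfies $Au\le qu$ for some finite, strictly positive function $u$, then its $L^2$ operator norm is at most $q$.

The random marks of §3 are the ghost field of percolation theory [6]. The exponential thresholds of §4 are Sellke's construction for epidemics [7]. The symmetry argument in Lemma 3 is modelled on [4, §5]. Bounding path counts by an operator norm is standard; see [8, 9]. The power weights of §5 also appear in [1, §3.3].

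Throughout, $c,C$ are positive constants that may change from line to line, and $n$ is large.

## 2. Scaling and the fixed-point equation

Set
$$M=n(c_F^2/\ell)^{1/(2\alpha)}\sim\gamma n^{(3-\tau)/2},\qquad x_i=i/M,\qquad t_n=\pi_nM\to t:=\gamma\lambda .$$
Then $M\to\infty$ and $M^2=o(n)$. The condition $\lambda>\lambda_*$ reads $tK>1$. Moreover,
$$w_i=\sqrt\ell\,x_i^{-\alpha},\qquad\sum_ix_i^{-\alpha}=\sqrt\ell,\qquad p_{ij}=\frac{t_n}Mk(x_ix_j),\qquad\sum_jp_{ij}\le\pi_nw_i .\tag{1}$$
Any $o(n)$ vertices have total weight $o(\ell)$.

The function $k$ is positive, continuous and nonincreasing, and $k(x)\sim x^{-\alpha}$ as $x\to\infty$. Since $g$ is concave and nondecreasing,
$$k(x)\le\min(1,x^{-\alpha}),\qquad\min(1,y^{-\alpha})\,k(x)\le k(xy)\le\max(1,y^{-\alpha})\,k(x).\tag{2}$$

Assume $t>0$ until the end of §4. For $f\ge0$ on $(0,\infty)$, define
$$Tf(x)=t\int_0^\infty k(xy)f(y)\,dy,\qquad Z(f)=t\int_0^\infty y^{-\alpha}f(y)\,dy .$$
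Then $Tf(x)\le Z(f)x^{-\alpha}$. Also $T$ maps $x^{-1/2}$ to $tKx^{-1/2}$, so $\|T\|\le tK$ on $L^2(0,\infty)$ by Schur's test.

Call a measurable $f:(0,\infty)\to[0,1]$ a *subsolution* if $Z(f)<\infty$ and $f\le1-e^{-Tf}$. A subsolution satisfies $f(x)\le\min(1,Z(f)x^{-\alpha})$. By scaling, there is a finite constant $D$ such that
$$\int_0^\infty x^{-\alpha}\min(1,zx^{-\alpha})\,dx=Dz^{\tau-2}\qquad(z\ge0).\tag{3}$$
Hence $Z(f)\le tDZ(f)^{\tau-2}$. So every subsolution has $Z(f)\le(tD)^{1/(3-\tau)}$ and lies in $L^2$.

Iterate the monotone map $f\mapsto\mathbf 1_{(0,a]}(1-e^{-Tf})$, starting from $\mathbf 1_{(0,a]}$. The iterates decrease to the maximal fixed point $\rho_a$. This is a nonincreasing function and a subsolution, and it dominates every subsolution that vanishes outside $(0,a]$. Therefore $\rho_a$ increases with $a$ to a limit $\rho$. Monotone convergence gives
$$\rho=1-e^{-T\rho},\qquad Z(\rho_a)\uparrow z_*:=Z(\rho)<\infty .$$
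The substitution $u=\gamma x$ shows that $\rho^\lambda_{\gamma a}(\gamma x)=\rho_a(x)$ and $\zeta^\lambda_{\gamma a}=\sqrt\mu\,Z(\rho_a)$. Thus
$$\zeta^\lambda=\sqrt\mu\,z_* .\tag{4}$$

Write $\varphi(u)=-\log(1-u)$.

**Lemma 3.** *We have $z_*>0$ if and only if $tK>1$. Every subsolution $f$ satisfies $Z(f)\le z_*$.*

*Proof.* If a subsolution $f$ is not almost everywhere zero, then $f<Tf$ everywhere. So $\|f\|^2<\langle f,Tf\rangle\le tK\|f\|^2$. This proves the lemma when $tK\le1$.

Let $tK>1$. For $u(x)=x^{-1/2}\mathbf 1_{[1/a,a]}(x)$, the substitution $s=xy$ gives
$$\frac{\langle u,Tu\rangle}{\|u\|^2}=t\int_0^\infty\frac{k(s)}{\sqrt s}\Big(1-\frac{|\log s|}{2\log a}\Big)_+ds\ \longrightarrow\ tK\qquad(a\to\infty).$$
The restriction of $T$ to $L^2(0,a)$ has a bounded, positive, symmetric kernel. It is therefore compact, and its Rayleigh quotient has a nonnegative maximizer $u_a$, which is a bounded eigenfunction. For large $a$ the eigenvalue exceeds $1$. Then a small multiple of $u_a$, extended by zero, is a subsolution. Hence $Z(\rho_a)>0$, and $\rho>0$ everywhere.

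Given a subsolution $f$, put $F=\max(f,\rho)$. This is also a subsolution, so $\varphi(F)\le TF$. Therefore
$$\int\rho\,\varphi(F)\le\langle\rho,TF\rangle=\langle F,T\rho\rangle=\int F\varphi(\rho)<\infty .$$
But $\varphi(u)/u$ is strictly increasing. So $\rho\,\varphi(F)\ge F\varphi(\rho)$, with strict inequality wherever $F>\rho$. Hence $f\le\rho$ almost everywhere. ∎

## 3. The upper bound

Put $L=\pi_n^{1/4}\sqrt\ell=o(\sqrt n)$. Let $X$ be the number of vertices in components of size greater than $L$.

**Proposition 4.** $\limsup_n\mathbb EX/\sqrt\ell\le z_*$.

*Proof.* Mark each vertex independently with probability $h=(\pi_n\ell)^{-1/2}$. Let $m_i$ be the probability that $\mathcal C(i)\setminus\{i\}$ contains a marked vertex. Since $h\to0$ and $hL\to\infty$,
$$\sum_im_i\ge\big(1-(1-h)^{L-1}\big)\,\mathbb EX=(1-o(1))\,\mathbb EX .\tag{5}$$

Fix $i$. For $j\ne i$, let $E_j$ be the event that $ij$ is an edge and the component of $j$ in $G-i$ contains a mark. Then $m_i=\mathbb P(\bigcup_jE_j)$. Each $E_j$ is increasing in the edges and marks, and $\mathbb P(E_j)\le\min\{\pi_n,\,p_{ij}(h+m_j)\}$. Use the union bound, Harris' inequality and $1-u\ge e^{-u/(1-u)}$ to get
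$$m_i\le y_i:=\sum_jp_{ij}(h+m_j),\qquad m_i\le1-e^{-y_i/(1-\pi_n)} .\tag{6}$$

Let $f_n$ equal $m_i$ on $(x_{i-1},x_i]$, where $x_0=0$, and let it vanish beyond $x_n$. By (1) and the monotonicity of $k$, for $x\in(x_{i-1},x_i]$,
$$y_i\le\sqrt{\pi_n}\,x^{-\alpha}+\frac{t_n}tTf_n(x)\le z_nx^{-\alpha},\qquad z_n:=\sqrt{\pi_n}+\frac{t_n}tZ(f_n)<\infty.\tag{7}$$
So $f_n(x)\le\min(1,z_nx^{-\alpha})$, and (3) gives $z_n\le\sqrt{\pi_n}+t_nDz_n^{\tau-2}$. As $\tau-2<1$, the sequence $z_n$ is bounded.

All the $f_n$ therefore lie below one function $\min(1,Cx^{-\alpha})$, on which $Z$ and $T$ are finite. Put $f=\limsup_nf_n$. The reverse Fatou lemma gives $\limsup Tf_n\le Tf$ pointwise and $\limsup z_n\le Z(f)<\infty$. By (6) and (7), $f$ is a subsolution, so $\limsup z_n\le z_*$ by Lemma 3.

Finally, $\sum_im_i\le z_n\sum_ix_i^{-\alpha}=z_n\sqrt\ell$. Combine this with (5). ∎

## 4. The lower bound and the proof of Theorem 1

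**Proposition 5.** *Let $0<z<z_*$. There is a constant $B_0$ such that, with $R=(B_0\log n)^{1/(1-\alpha)}$ and $n$ large, every vertex $v$ with $x_v\le1/R$ satisfies*
$$\mathbb P\big(|\mathcal C(v)|<z\sqrt\ell\big)\le n^{-2}.$$

*Proof.* Fix $a\ge1$ and $\varepsilon\in(0,1)$ with $(1-\varepsilon)Z(\rho_a)>z$. Put $\psi=T\rho_a$, so that $\rho_a=1-e^{-\psi}$ on $(0,a]$. By (2) and dominated convergence,
$$ck(x)\le\psi(x)\le Ck(x)\quad(x>0),\qquad x^\alpha\psi(x)\to Z(\rho_a)\quad(x\to\infty).\tag{8}$$
The constants below do not depend on $v$, $B_0$ or the parameter $s$.

**Step 1: thresholds.** Let $(\xi_j)_{j\in[n]}$ be independent exponential variables of mean $1$. Put $S_{-1}=\varnothing$, $S_0=\{v\}$ and
$$S_{r+1}=S_r\cup\Big\{j:\ \xi_j\le\sum_{i\in S_r}\varphi(p_{ij})\Big\},\qquad S=\bigcup_rS_r .$$
Given $S_0,\dots,S_r$, all that is known about $\xi_j$ for $j\notin S_r$ is that it exceeds $\sum_{i\in S_{r-1}}\varphi(p_{ij})$. By lack of memory, these $j$ enter $S_{r+1}$ independently, with probabilities $1-\prod_{i\in S_r\setminus S_{r-1}}(1-p_{ij})$. This is the law of breadth-first search from $v$. So $S$ has the law of $\mathcal C(v)$.

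Define
$$A_s=\{j:\xi_j\le s\psi(x_j)\}.$$
Say that a set $A$ *has pressure $s$* if $\sum_{i\in A}p_{ij}\ge s\psi(x_j)$ for every $j\in[n]$. Since $\varphi(p)\ge p$,
$$\text{if }A\subseteq S\text{ has pressure }s,\text{ then }A_s\subseteq S.\tag{9}$$

**Step 2: initial pressure.** The set $A=\{i\le RM:\xi_i\le p_{vi}\}$ is contained in $S$. For $i\le RM$ we have $x_vx_i\le1$, so $p_{vi}\ge c/M$. By Chernoff's bound, $|A|\ge cR$ with probability at least $1-e^{-cR}$.

By (2) and (8), $p_{ij}\ge cR^{-\alpha}\psi(x_j)/M$ for all $i\le RM$ and all $j$. So, with the same probability, $A$ has pressure
$$s_0:=cR^{1-\alpha}/M=cB_0(\log n)/M .$$

**Step 3: pressure grows.** We claim that there is $\delta>0$ such that, for all $0<s\le1-\varepsilon$,
$$\mathbb P\big(A_s\text{ has pressure }(1+\delta)s\big)\ge1-ne^{-csM}.\tag{10}$$

Take $\delta=\varepsilon\rho_a(a)/8\in(0,\frac18)$. The binomial series gives $1-(1-u)^s\ge su+\frac12s(1-s)u^2$ for $u\in[0,1)$. Hence, for $x_i\le a$,
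$$\mathbb P(i\in A_s)=1-(1-\rho_a(x_i))^s\ge(1+4\delta)\,s\,\rho_a(x_i).$$
By (2) and (8), we can fix $\nu\in(0,\frac12)$ such that $t\int_0^{2\nu}k(xy)\,dy\le\delta\psi(x)$ for all $x>0$. For $j\in[n]$, let
$$Y_j=\sum_{i:\ \nu\le x_i\le a}p_{ij}\mathbf 1\{i\in A_s\}.$$
The function $y\mapsto k(x_jy)\rho_a(y)$ is nonincreasing, so for large $n$,
$$\begin{aligned}\mathbb EY_j&\ge(1+4\delta)\,s\,t_n\int_{2\nu}^ak(x_jy)\rho_a(y)\,dy\\&\ge\frac{t_n}t(1+4\delta)(1-\delta)\,s\psi(x_j)\ \ge\ (1+2\delta)\,s\psi(x_j).\end{aligned}$$
The summands of $Y_j$ are independent. By (2) and (8), each is at most $C\psi(x_j)/M$. Chernoff's bound gives $\mathbb P(Y_j<(1+\delta)s\psi(x_j))\le e^{-csM}$. A union bound over $j$ proves (10).

Now apply (10) to the $O(\log n)$ deterministic values $s=(1+\delta)^rs_0\le1-\varepsilon$, $r\ge0$. By a union bound, all these events and the event of Step 2 hold with probability at least
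$$1-e^{-cR}-O(n\log n)\,n^{-cB_0}.$$
This exceeds $1-n^{-3}$ if $B_0$ is large. When they all hold, repeated use of (9) gives $A_{1-\varepsilon}\subseteq S$.

**Step 4: counting.** The size of $A_{1-\varepsilon}$ is a sum of independent indicators. By (8), (1) and $M^2=o(n)$, its mean is at least
$$\sum_{j>M^2}\big(1-e^{-(1-\varepsilon)\psi(x_j)}\big)\sim(1-\varepsilon)Z(\rho_a)\sum_{j>M^2}x_j^{-\alpha}\sim(1-\varepsilon)Z(\rho_a)\sqrt\ell .$$
Chernoff's bound gives $|A_{1-\varepsilon}|\ge z\sqrt\ell$ with probability at least $1-e^{-c\sqrt n}$. ∎

**Proof of Theorem 1.** The claims about $\zeta^\lambda$ follow from (4) and Lemma 3.

Let $Y=|\mathcal C_1|\mathbf 1\{|\mathcal C_1|>L\}/\sqrt\ell$, so that $Y\le X/\sqrt\ell$. Proposition 5 with $v=1$ gives $\mathbb E(z_*-Y)_+\to0$; this is trivial if $z_*=0$. By Proposition 4,
$$\mathbb E|Y-z_*|=\mathbb EY-z_*+2\,\mathbb E(z_*-Y)_+\to0,\qquad\text{and then}\qquad\mathbb E\big(X/\sqrt\ell-Y\big)\to0 .$$
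We have $0\le|\mathcal C_1|-Y\sqrt\ell\le L$ and $|\mathcal C_2|\le L+X-Y\sqrt\ell$. Both limits now follow from (4) and $\ell\sim\mu n$.

If $\lambda>\lambda_*$, take $z=z_*/2$ in Proposition 5 and sum over $v$. With high probability, every $v$ with $x_v\le1/R$ has $|\mathcal C(v)|\ge z\sqrt\ell>|\mathcal C_2|$, and so lies in $\mathcal C_1$. The condition $x_v\le1/R$ says exactly that $w_v\ge\sqrt\ell\,(B_0\log n)^{1/(\tau-2)}$. ∎

## 5. Proof of Theorem 2

Now $0\le tK<1$. Paths are self-avoiding, and $i\leftrightarrow j$ means that $i$ and $j$ lie in the same component. Let $P=(p_{ij})$. The expected number of paths of length $r$ from $i$ to $j$ is at most $(P^r)_{ij}$.

**Step 1: one matrix inequality.** The function $K(b)=\int_0^\infty k(x)x^{-b}\,dx$ is finite and continuous on $(1-\alpha,1)$, and $K(\frac12)=K$. Let $u_b=(x_i^{-b})_{i\in[n]}$. Comparing a decreasing sum with its integral gives
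$$Pu_b\le t_nK(b)\,u_{1-b}.\tag{11}$$
Fix $q<1$ and $b\in(\frac12,\alpha)$ such that $t_nK(\frac12)$, $t_nK(b)$ and $t_nK(1-b)$ are at most $q$ for large $n$.

By Schur's test with $u_{1/2}$, the matrix $Q=\sum_{r\ge0}P^r$ has norm at most $1/(1-q)$. Also $\mathbb P(i\leftrightarrow j)\le Q_{ij}$. Put $\varepsilon_J^2=\sum_{j>J}\theta_j^2$, which tends to $0$ as $J\to\infty$. For all $J\ge0$,
$$\sum_{i,j>J}\theta_iQ_{ij}\theta_j\le C\varepsilon_J^2,\qquad\max_i\sum_{j>J}Q_{ij}\theta_j\le C\varepsilon_J .\tag{12}$$
Iterating (11), and using $(P^r)_{ij}x_j^{-b}\le(P^ru_b)_i$, we also get
$$(P^r)_{ij}\le q^r(j/i)^b\quad(r\text{ even}),\qquad(P^r)_{ij}\le q^r\,i^{b-1}j^b\,M^{1-2b}\quad(r\text{ odd}).\tag{13}$$

**Step 2: connections between fixed vertices.** Since $M^2\to\infty$ and $n/M^2\to\infty$, for fixed $i,j$,
$$(P^2)_{ij}=\frac{t_n^2}{M^2}\sum_{v\le n}k\Big(\frac{iv}{M^2}\Big)k\Big(\frac{jv}{M^2}\Big)\to t^2\int_0^\infty k(iy)k(jy)\,dy=\lambda_{ij}.\tag{14}$$
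This is a Riemann sum of a bounded, nonincreasing, integrable function.

Fix an integer $R$. Let $H_R$ be the graph on $[R]$ in which two vertices are adjacent if they have a common $G$-neighbour outside $[R]$. Let $F$ be a set of pairs in $[R]$. For $v>R$, let $a_v$ be the probability that $v$ is a common neighbour of some pair in $F$. Two different pairs require at least three edges at $v$, so Bonferroni's inequalities give
$$a_v=(1+O(\pi_n))\sum_{ij\in F}p_{iv}p_{jv}=O(\pi_n^2).$$
These events are independent for different $v$. By (14),
$$\mathbb P(H_R\text{ has no edge in }F)=\prod_{v>R}(1-a_v)\to\exp\Big(-\sum_{ij\in F}\lambda_{ij}\Big).$$
By inclusion–exclusion, $H_R$ converges in law to the induced subgraph $G_\infty[R]$.

Vertices connected in $H_R$ are connected in $G$. Suppose that $i,j\le R$ are connected in $G$ but not in $H_R$. Then one of the following occurs.

* $G$ has an edge inside $[R]$. This has probability at most $R^2\pi_n\to0$.
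* There is a path of odd length from $i$ to $j$. By (13), this has probability $O(M^{1-2b})\to0$.
* There is a path of even length from $i$ to $j$ that visits some $v>R$ after an even number of steps. By (13), this has probability at most
$$\sum_{v>R}\ \sum_{r,r'\text{ even}}(P^r)_{vi}(P^{r'})_{vj}\le C(ij)^b\sum_{v>R}v^{-2b}.$$

Let $n\to\infty$ and then $R\to\infty$. Connection in $G_\infty[R]$ increases to connection in $G_\infty$. So, for every fixed $J$, the partition of $[J]$ induced by the components of $G$ converges in law to the partition induced by $G_\infty$.

**Step 3: weights.** By (12),
$$\mathbb E\sum_{\mathcal C}\theta(\mathcal C\setminus[J])^2=\sum_{i,j>J}\theta_i\theta_j\,\mathbb P(i\leftrightarrow j)\le C\varepsilon_J^2 ,\tag{15}$$
where the first sum is over components. By Step 2 and Fatou's lemma, (15) also holds for $G_\infty$. Taking $J=0$ shows that $W\in\ell^2$ almost surely.

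Decreasing rearrangement of nonnegative sequences does not increase $\ell^2$ distances. So, in both graphs, the ordered lists of the $\theta(\mathcal C)$ and of the $\theta(\mathcal C\cap[J])$ have mean squared distance at most $C\varepsilon_J^2$. The latter list converges in law by Step 2. Letting $J\to\infty$, the ordered list of the $\theta(\mathcal C)$ converges in law to $W$ in $\ell^2$.

**Step 4: sizes.** Put $\sigma(\mathcal C)=(|\mathcal C|-2)_+/d_n$. We show that
$$\sum_{\mathcal C}\big(\sigma(\mathcal C)-\theta(\mathcal C)\big)^2\xrightarrow{\mathbb P}0.\tag{16}$$
By the rearrangement property, both $(\sigma(\mathcal C_i))_i$ and $(\theta(\mathcal C_i))_i$ are then within $o_{\mathbb P}(1)$ of the ordered list in Step 3. This gives the joint convergence.

By (1), the $j$th row sum of $P$ is at most $d_n\theta_j$. A tree on $m$ vertices contains $(m-1)(m-2)\ge(m-2)_+^2$ directed paths of length at least two. Apply this to a spanning tree of each component missing $[J]$, and sum first over the two ends of the path. By (12),
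$$\mathbb E\sum_{\mathcal C\cap[J]=\varnothing}\sigma(\mathcal C)^2\le\sum_{i,j>J}\theta_iQ_{ij}\theta_j\le C\varepsilon_J^2 .$$
Together with (15), this reduces (16) to showing that $|\mathcal C(i)|/d_n-\theta(\mathcal C(i))\to0$ in probability for each fixed $i$.

For fixed $j$, we have $p_{jv}\sim\pi_nw_jw_v/\ell$ uniformly over $v>M\sqrt n$, and $M\sqrt n=o(n)$. So the degree of $j$ has mean $(1+o(1))d_n\theta_j$. Its variance is at most its mean, so $\deg(j)/d_n\to\theta_j$ in probability. By (14), two fixed vertices have $O_{\mathbb P}(1)$ common neighbours. Hence, for fixed $R$, the set $N\subseteq\mathcal C(i)$ of neighbours of $\mathcal C(i)\cap[R]$ satisfies
$$|N|/d_n=\theta(\mathcal C(i)\cap[R])+o_{\mathbb P}(1).$$
Every vertex of $\mathcal C(i)\setminus N$ other than $i$ ends a path from $i$ whose penultimate vertex exceeds $R$. So (12) gives
$$\mathbb E|\mathcal C(i)\setminus N|\le1+d_n\sum_{j>R}Q_{ij}\theta_j\le1+Cd_n\varepsilon_R,\qquad\mathbb E\,\theta(\mathcal C(i)\setminus[R])\le C\varepsilon_R .$$
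Letting $n\to\infty$ and then $R\to\infty$ proves (16).

**Step 5: the remaining assertions.** If $\lambda=0$, then $G_\infty$ has no edges and $W_i=\theta_i$.

Let $\lambda>0$. The number of components of $G$ with at least two vertices is at most the number of edges, whose mean is at most $\pi_n\ell$. This is $o(d_n^2)$, because $2\alpha-1>(3-\tau)/2$. So replacing $(|\mathcal C_i|-2)_+$ by $|\mathcal C_i|\mathbf 1\{|\mathcal C_i|\ge2\}$ changes the rescaled vector by $o_{\mathbb P}(1)$ in $\ell^2$.

All components of $G_\infty$ have finite weight and $\sum_i\theta_i=\infty$. So $0<W_i<\infty$ almost surely for every $i$. The event $\mathcal E_J$ that $G_\infty[J]$ is connected has positive probability. On this event $W_1\ge\theta([J])$, which is unbounded in $J$. So $W_1$ is not constant.

On $\mathcal E_J$ only one component meets $[J]$. The family of components missing $[J]$ does not depend on the edges inside $[J]$. Hence (15) gives $\mathbb E[W_2^2\mid\mathcal E_J]\le C\varepsilon_J^2\to0$. So no $W_i$ with $i\ge2$ is constant. ∎

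## 6. The three corrections

Here $g(z)=1-e^{-z}$, as in the main statements of [1].

**The threshold.** Let $\Lambda(x,y)=\int_0^\infty\kappa(x,u)\kappa(y,u)\,du$. The threshold $\lambda_c=\sqrt{\eta/(4B_\alpha)}$ of [1], in the notation used there, satisfies
$$\lambda_c^{-2}=\int_0^\infty\bar\Lambda(1,y)\,y^{-1/2}\,dy .$$
The kernel $\bar\Lambda$, called $h$ in [1, §3.1], is obtained from $\Lambda$ by replacing $1-e^{-z}$ by $z$ in the smaller factor. Thus $\Lambda<\bar\Lambda$ everywhere. By Fubini's theorem,
$$\int_0^\infty\Lambda(1,y)\,y^{-1/2}\,dy=(\gamma K)^2=\lambda_*^{-2}.$$
So $\lambda_c<\lambda_*$. For example, at $\tau=5/2$ we have $\gamma\lambda_c\approx0.125$ and $\gamma\lambda_*\approx0.138$. (The second expression displayed for $\lambda_c$ in [1] is $\tau-1$ times the first, and gives $0.188$.)

Lemma 4.4 of [1] identifies the norms of the two kernels on the ground that $\Lambda/\bar\Lambda\to1$ as $y/x\to\infty$. Both kernels are homogeneous of degree $-1$, so bounded ratios $y/x$ also contribute to their norms.

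By Theorem 1, the two limits in [1, Theorem 2.6] hold as printed, but $\zeta^\lambda=0$ for $\lambda_c<\lambda\le\lambda_*$. The statement about hubs fails for $\lambda_c<\lambda<\lambda_*$. Indeed, (13) gives $\limsup_n\mathbb P(j\leftrightarrow1)\le j^{-b}/(1-q)$, which is less than $1$ for large fixed $j$. Correspondingly, Theorem 2 extends the critical window from $(0,\lambda_c)$ to $(0,\lambda_*)$.

**The factor $\mu$.** Definition 2.4 of [1] sums the weights $c_Fi^{-\alpha}/\mu$ over components. Since $n^{-\alpha}w_i=c_Fi^{-\alpha}$, the factor $1/\mu$ must be dropped from that sum. The edge intensities $\lambda_{ij}$ are unchanged.

**Isolated vertices.** Theorem 2.3 of [1] asserts $\ell^2$ convergence of the whole vector $(|\mathcal C_i|/d_n)_i$. However, $\sum_i|\mathcal C_i|^2\ge n$, while $d_n^2=O(n^{2\alpha-3+\tau})=o(n)$ for $\tau\in(2,3)$. So the norm of that vector tends to infinity. Theorem 2 shows that discarding the isolated vertices is enough to restore the convergence.
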